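\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Aut}{Aut}

\title{On absolutely indecomposable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

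\begin{document}

\begin{abstract}
A module is absolutely indecomposable if it is indecomposable in every generic
extension of the universe. We determine how large such a module can be.

\begin{theorem*}
Let $R$ be a ring, $\theta=|R|+\aleph_0$ and $M$ an $R$-module of cardinality
$\kappa$, where $\kappa\to(\omega)^{<\omega}_\theta$. In every generic extension
in which $M$ is countable, $M$ is a direct sum of infinitely many non-zero
submodules.
\end{theorem*}

Combined with a theorem of G\"obel and Shelah, this shows that there is an
absolutely indecomposable abelian group of infinite cardinality $\lambda$ if and
only if $\lambda$ is below the first $\omega$-Erd\H{o}s cardinal. This settles a
problem left open by Eklof and Shelah. The partition hypothesis is optimal for
every $\theta$.

The same construction shows, without large cardinals, that limit models with
chains of length $\omega$ are infinite direct sums in every stable abstract
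elementary class of modules with joint embedding, amalgamation and no maximal
models.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 20K20,
03E55. Secondary: 03C48, 03C60, 03E75, 16D70.}}

\tableofcontents

\section{Introduction}

Indecomposable abelian groups exist in every infinite cardinality by a theorem of
Shelah \cite{sh74}. His construction uses stationary sets, which forcing can
destroy. Nadel \cite{nadel} examined which constructions of large rigid groups
survive in all generic extensions. Following him, Eklof and Shelah \cite{eksh}
called a group \emph{absolutely indecomposable} if it is indecomposable in every
generic extension.

Let $\kappa(\omega)$ be the first $\omega$-Erd\H{o}s cardinal. It is shown in
\cite{eksh} that a torsion-free group of cardinality at least $\kappa(\omega)$
acquires a non-scalar endomorphism in some generic extension. The same paper
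asserts that there are nevertheless arbitrarily large absolutely indecomposable
groups, and even arbitrarily large groups whose only automorphisms in any generic
extension are $\pm1$. The proof of that assertion was later withdrawn. G\"obel and
Shelah \cite{gosh} then constructed absolutely indecomposable groups in all
infinite cardinalities below $\kappa(\omega)$, and Fuchs and G\"obel \cite{fugo}
extended this to wider classes of rings. To our knowledge, the problem has remained
open from $\kappa(\omega)$ on.

Related properties are known to go both ways. Paolini and Shelah \cite{pash}
constructed absolutely Hopfian groups of every infinite cardinality, while
Asgharzadeh, Golshani and Shelah \cite{ags} showed that there are no absolutely
co-Hopfian groups above $\kappa(\omega)$.

We show that indecomposability is always lost, over any ring.

\textbf{Theorem \ref{main}.}
\textit{Let $\theta$ be an infinite cardinal, $R$ a ring with $|R|\le\theta$, and
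$M$ an $R$-module with $\|M\|\to(\omega)^{<\omega}_\theta$. Let $X\subseteq M$ with
$|X|\le\theta$. In every generic extension in which $M$ is countable,}
\[ M=A\oplus\bigoplus_{k<\omega}B_k \]
\textit{with $X\subseteq A$ and every $B_k\neq0$, and $\Aut_R(M)$ is not solvable.}

The partition relation cannot be weakened for any $\theta$ (see Theorem
\ref{sharp}). For abelian groups we get a complete answer.

\textbf{Corollary \ref{groups}.}
\textit{Let $\lambda$ be an infinite cardinal. There is an absolutely
indecomposable abelian group of cardinality $\lambda$ if and only if
$\lambda<\kappa(\omega)$. In particular, there are arbitrarily large absolutely
indecomposable abelian groups if and only if there is no $\omega$-Erd\H{o}s
cardinal.}

Our approach resembles that of Kucera and Mazari-Armida \cite{kuma}. They reduce the existence
of a map into an extension of a module to a comparison of $pp$-types
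\cite[3.14]{kuma}, and they go on to turn a chain of length $\omega$ into a
countable direct sum \cite[4.9]{kuma}. Our proof has two analogous steps, with extensions
of the universe in place of extensions of the module. The existence of the
endomorphisms we need is reduced to a ground model statement about finite maps that
preserve $pp$-types. These endomorphisms then turn a chain of length $\omega$ into a
direct sum.

The second step needs a new argument. In \cite{kuma} the members of the chain are
pure-injective, so they split off. Here the chain comes from a sequence of
indiscernibles $a_0,a_1,\dots$ and its members need not be direct summands.
Indiscernibles were used in \cite{eksh}, building on \cite{silver} and \cite{sh82},
to obtain a single endomorphism. We use all of the endomorphisms $j_n$, where $j_n$
fixes $a_0,\dots,a_{n-1}$ and moves each later indiscernible up one place. They
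satisfy the cosimplicial identities and converge pointwise to the identity. The main
point is that
\[ (j_1-j_0)+(j_3-j_2)+(j_5-j_4)+\cdots \]
is a non-trivial idempotent, and that the construction can be repeated on its
kernel. The cancellation behind this is the classical identity $\partial\partial=0$.
The connection between such shifts and cosimplicial objects is also known, see
\cite{egk}, and modules on which increasing maps act in this way are studied in
\cite{gusn}.

The algebraic part of the proof uses neither forcing nor large cardinals. It gives
the following counterpart of \cite[4.9]{kuma} for classes that need not be
first-order axiomatizable or closed under direct sums.

\textbf{Theorem \ref{limit}.(2).}
\textit{Let $\K$ be an abstract elementary class of modules with joint embedding,
amalgamation and no maximal models, which is Galois-stable in
$\lambda\geq\LS(\K)$. Then every $(\lambda,\omega)$-limit model is a direct sum of
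infinitely many non-zero submodules.}

Section 2 collects the background. Section 3 introduces shift systems and shows that
a module carrying one is an infinite direct sum. Section 4 constructs shift systems
in generic extensions, proves the main theorem and shows that it is optimal.
Section 5 deals with limit models.

\section{Preliminaries}

Rings are associative with unity and modules are left modules. We write $\|M\|$ for
the cardinality of $M$. Our references are \cite{kanamori} for set theory,
\cite{prest} for the model theory of modules and \cite{baldwin} for abstract
elementary classes.

\subsection{Erd\H{o}s cardinals and absoluteness}

\begin{defin}
We write $\kappa\to(\omega)^{<\omega}_\theta$ if for every
$c:[\kappa]^{<\omega}\to\theta$ there is an infinite $H\subseteq\kappa$ such that
$c$ is constant on $[H]^n$ for each $n<\omega$. Such an $H$ is \emph{homogeneous}
for $c$. The least $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$ is denoted by
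$\kappa(\omega)$. If there is none, then $\lambda<\kappa(\omega)$ is understood to
hold for all $\lambda$.
\end{defin}

\begin{fact}[Silver, see {\cite[\S 7]{kanamori}}]\label{colours}
If $\kappa(\omega)$ exists, then it is inaccessible and
$\kappa(\omega)\to(\omega)^{<\omega}_\theta$ for every $\theta<\kappa(\omega)$.
\end{fact}

In a generic extension, a ring $R$ and an $R$-module $M$ of the ground model keep
their elements and operations, but $M$ may have new submodules and endomorphisms.

\begin{defin}
An $R$-module is \emph{absolutely indecomposable} if it is indecomposable in every
generic extension of the universe.
\end{defin}

\begin{fact}[{\cite{gosh}}]\label{gs}
For every infinite $\lambda<\kappa(\omega)$ there is an absolutely indecomposable
torsion-free abelian group of cardinality $\lambda$.
\end{fact}

\subsection{Model theory of modules}

\begin{defin}
A \emph{$pp$-formula} is an existentially quantified finite system of homogeneous
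$R$-linear equations. For $\bar a\in M^{<\omega}$, the \emph{$pp$-type}
$\pp(\bar a,M)$ is the set of $pp$-formulas that $\bar a$ satisfies in $M$. Given
$D\subseteq M$, a function $f:D\to M$ \emph{preserves $pp$-types} if
$\pp(\bar a,M)\subseteq\pp(f(\bar a),M)$ for every $\bar a\in D^{<\omega}$.
\end{defin}

\begin{remark}\label{pp}
A function $f:M\to M$ preserves $pp$-types if and only if it is an endomorphism,
because $x+y=z$ and $rx=y$ are $pp$-formulas.
\end{remark}

\subsection{Abstract elementary classes}

This subsection is used only in Section 5. An \emph{abstract elementary class (AEC)
of modules} is an AEC $\K$ in the language of $R$-modules whose members are
$R$-modules. The order $\lea$ need not be the pure submodule relation. We write
$\K_\lambda$ for the class of members of cardinality $\lambda$.

\begin{defin}
Let $M\lea N$ be in $\K_\lambda$. Then $N$ is \emph{universal over} $M$ if every
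$N'\in\K_\lambda$ with $M\lea N'$ has a $\K$-embedding into $N$ that fixes $M$. A
\emph{$(\lambda,\omega)$-limit model} is the union of a chain $(M_k)_{k<\omega}$ in
$\K_\lambda$ in which each $M_{k+1}$ is universal over $M_k$.
\end{defin}

The next fact combines the existence of universal extensions \cite[2.9]{grvan} with
the usual constructions of model-homogeneous extensions and of back-and-forth
isomorphisms.

\begin{fact}\label{univ}
Let $\K$ be an AEC with joint embedding, amalgamation and no maximal models, which
is Galois-stable in $\lambda\geq\LS(\K)$.
\begin{enumerate}
\item There are arbitrarily large $C\in\K$ such that for every $M\lea C$ of
cardinality $\lambda$ there is $N\lea C$ universal over $M$.
\item Any two $(\lambda,\omega)$-limit models are isomorphic.
\end{enumerate}
\end{fact}

\begin{fact}[Shelah, see {\cite[\S 4]{baldwin}}]\label{pres}
Every member $C$ of an AEC $\K$ has an expansion, in a language of cardinality
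$\LS(\K)$, such that the reduct $M$ of any substructure satisfies $M\lea C$.
\end{fact}

\begin{fact}[Morley, see {\cite[Appendix A]{baldwin}}]\label{morley}
Let $\lambda$ be infinite, $\tau$ a language with $|\tau|\le\lambda$, and $C$ a
$\tau$-structure of cardinality at least $\beth_{(2^\lambda)^+}$. There is a
$\tau$-structure generated by a quantifier-free indiscernible sequence
$(a_i)_{i<\omega}$ of distinct elements such that, for every $n$, the
quantifier-free type of $(a_0,\dots,a_{n-1})$ is realized in $C$.
\end{fact}

\section{Shift systems on $R$-modules}

In this section $R$ is any ring and $M$ is an $R$-module of any cardinality.

\begin{defin}\label{shift}
A \emph{shift system} on $M$ consists of endomorphisms $(j_n)_{n<\omega}$ and
distinct elements $(a_i)_{i<\omega}$ of $M$ such that:
\begin{enumerate}
\item[(S1)] $j_mj_n=j_nj_{m-1}$ whenever $n<m$.
\item[(S2)] For every $x\in M$, $j_nx=x$ for all but finitely many $n$.
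\item[(S3)] $j_na_i=a_i$ if $i<n$, and $j_na_i=a_{i+1}$ if $i\ge n$.
\end{enumerate}
\end{defin}

\begin{example}\label{em}
Let $\sigma_n:\omega\to\omega$ be the increasing map with range
$\omega\setminus\{n\}$. Then $\sigma_m\sigma_n=\sigma_n\sigma_{m-1}$ for $n<m$.
Suppose that some expansion of $M$ is generated by a quantifier-free indiscernible
sequence $(a_i)_{i<\omega}$ of distinct elements. The map
$a_i\mapsto a_{\sigma_n(i)}$ extends uniquely to an embedding $j_n$ of the expansion
into itself. This gives a shift system on $M$. Condition (S2) holds because each
element is a term in finitely many of the $a_i$.
\end{example}

\begin{nota}
Given a shift system on $M$, let
\[ M[l]=\{x\in M: j_nx=x\text{ for all }n\ge l\}
   \qquad\text{and}\qquad
   \partial_k=\sum_{i=0}^k(-1)^ij_i, \]
with $\partial_{-1}=0$. By (S2), $M$ is the union of the increasing chain
$(M[l])_{l<\omega}$.
\end{nota}

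\subsection{An idempotent}

Suppose that $l$ is even and $x\in M[l]$. Then
\begin{equation}\label{stab}
\partial_kx=\partial_lx\ \text{ for even }k\ge l,
\qquad
\partial_kx=\partial_lx-x\ \text{ for odd }k>l.
\end{equation}
So we may define an endomorphism $\nu$ of $M$ by letting $\nu x$ be the value of
$\partial_kx$ for all large even $k$. For all large odd $k$ we then have
$\partial_kx=(\nu-1)x$.

\begin{lemma}\label{idem}\
\begin{enumerate}
\item $\nu^2=\nu$.
\item $\nu a_i=a_{i+1}$ if $i$ is even, and $\nu a_i=a_i$ if $i$ is odd.
\item $\nu$ fixes $M[0]$ pointwise, and $\nu(M[l])\subseteq M[l+1]$ for even $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have
\[ \partial_{k+1}\partial_k=\sum_{m\le k+1}\ \sum_{n\le k}(-1)^{m+n}j_mj_n. \]
The assignment $(m,n)\mapsto(n,m-1)$ is a bijection from the pairs with $m>n$ onto
the remaining pairs. By (S1), corresponding terms cancel. Hence
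$\partial_{k+1}\partial_k=0$. Given $x$, take $k$ even and large enough for both $x$
and $\nu x$. Then $0=\partial_{k+1}\partial_kx=(\nu-1)\nu x$.

(2) For even $k>i$, condition (S3) gives
\[ \partial_ka_i=\sum_{n\le i}(-1)^na_{i+1}+\sum_{i<n\le k}(-1)^na_i. \]
If $i$ is even, the two sums are $a_{i+1}$ and $0$. If $i$ is odd, they are $0$ and
$a_i$.

(3) If $x\in M[l]$ with $l$ even, then $\nu x=\partial_lx$ by \eqref{stab}. For
$l=0$ this is $j_0x=x$. For $r>l$, condition (S1) gives
$j_r\partial_lx=\partial_lj_{r-1}x=\partial_lx$.
\end{proof}

It follows that $M=\ker\nu\oplus\nu M$. The first summand contains $a_0-a_1$ and the
second contains $a_1-a_3$, so $M$ is decomposable.

\subsection{Infinite direct sums}

The maps $j_n$ need not commute with $\nu$. Even so, the summand $\nu M$ inherits a
shift system.

\begin{lemma}\label{derived}
Let $M'=\nu M$, $j'_n=\nu j_{2n}\rest M'$ and $a'_i=a_{2i+1}$. Then
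$(j'_n)_{n<\omega}$ and $(a'_i)_{i<\omega}$ form a shift system on $M'$. Moreover,
for every $l$ there is $l'$ with $\nu(M[l])\subseteq M'[l']$.
\end{lemma}
\begin{proof}
If $x\in M'$ and $j_{2n}x=x$, then $j'_nx=x$. This gives (S2) and, together with
Lemma \ref{idem}.(3), the last assertion.

For (S3) we use Lemma \ref{idem}.(2), which also shows that $a'_i\in M'$. If $i<n$,
then $j'_na'_i=\nu a_{2i+1}=a'_i$. If $i\ge n$, then
$j'_na'_i=\nu a_{2i+2}=a_{2i+3}=a'_{i+1}$.

It remains to prove (S1). For $s<k$, condition (S1) in $M$ gives
\[ \partial_kj_s=\partial_sj_s+\sum_{s<i\le k}(-1)^ij_sj_{i-1}
   =\partial_sj_s-j_s(\partial_{k-1}-\partial_{s-1}). \]
Evaluating at an element of $M$ and taking $k$ even and large, we obtain
\begin{equation}\label{homotopy}
\nu j_s+j_s(\nu-1)=\partial_sj_s+j_s\partial_{s-1}.
\end{equation}
Call this endomorphism $g_s$. The left side of \eqref{homotopy} shows that
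\[ \nu g_s=\nu j_s\nu=g_s\nu
   \qquad\text{and}\qquad g_{2n}\rest M'=j'_n. \]
The right side shows that $g_s$ is an integer combination of products $j_pj_q$ with
$p,q\le s$. If $r\ge s+2$, then $j_rj_pj_q=j_pj_{r-1}j_q=j_pj_qj_{r-2}$ for all such
$p,q$. Hence
\[ j_rg_s=g_sj_{r-2}\qquad\text{for }r\ge s+2. \]
Therefore, for $n<m$ and $x\in M'$,
\[ j'_mj'_nx=\nu j_{2m}g_{2n}x=\nu g_{2n}j_{2m-2}x=g_{2n}\nu j_{2m-2}x
   =j'_nj'_{m-1}x. \qedhere \]
\end{proof}

\begin{remark}\label{tail}
If $(j_n)_n$, $(a_i)_i$ is a shift system and $r<\omega$, then so is
$(j_{n+r})_n$, $(a_{i+r})_i$. All maps of the new system fix $M[r]$ pointwise.
\end{remark}

We can now prove the main result of this section.

\begin{theorem}\label{sum}
If $M$ has a shift system, then $M=A\oplus\bigoplus_{k<\omega}B_k$ with
$M[0]\subseteq A$. Moreover, there are non-zero elements $b_k\in B_k$ and
homomorphisms $u_k:B_k\to B_{k+1}$ such that $u_kb_k=b_{k+1}$ for every $k$.
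\end{theorem}
\begin{proof}
We build submodules $M=M_0\supseteq M_1\supseteq\cdots$, projections $\pi_k$ of $M$
onto $M_k$, and a shift system $(j^k_n)_n$, $(a^k_i)_i$ on each $M_k$ such that:
\begin{enumerate}
\item For every $l$ there is $l'$ with $\pi_k(M[l])\subseteq M_k[l']$.
\item $\pi_k(M[k])\subseteq M_k[0]$.
\end{enumerate}
Here $M[l]$ refers to the given system and $M_k[l']$ to the system on $M_k$.

For $k=0$ take the given system and $\pi_0=1$. Given the system on $M_k$, let
$\nu_k$ be its idempotent and set
\[ B_k=\ker\nu_k,\qquad M_{k+1}=\nu_kM_k,\qquad \pi_{k+1}=\nu_k\pi_k. \]
Lemma \ref{derived} provides a shift system on $M_{k+1}$ satisfying (1). By Remark
\ref{tail}, discarding its first $r_k$ terms for a large enough $r_k$ gives a system
satisfying (1) and (2). This completes the construction.

Let $A=\bigcap_kM_k$. Since $M=B_0\oplus\dots\oplus B_k\oplus M_{k+1}$ for every $k$,
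the sum $A+\sum_kB_k$ is direct. Let $x\in M[l]$. For $k\ge l$, condition (2) and
Lemma \ref{idem}.(3) give $\pi_{k+1}x=\pi_kx$. So $\pi_lx\in A$, and
\[ x=\pi_lx+\sum_{k<l}(1-\nu_k)\pi_kx\in A+\sum_kB_k. \]
Hence $M=A\oplus\bigoplus_kB_k$. The case $l=0$ shows that $M[0]\subseteq A$.

Finally, let $b_k=a^k_0-a^k_1$. It is non-zero, and it lies in $B_k$ by Lemma
\ref{idem}.(2). By construction $b_{k+1}=a^k_{2r_k+1}-a^k_{2r_k+3}$. So by (S3) the
endomorphism $(j^k_0)^{2r_k+1}j^k_1$ of $M_k$ sends $b_k$ to $b_{k+1}$. Restrict it
to $B_k$ and compose with the projection onto $B_{k+1}$ to get $u_k$.
\end{proof}

\begin{cor}\label{aut}
If $M$ has a shift system, then $\Aut_R(M)$ is not solvable.
\end{cor}
\begin{proof}
For $k<l$, let $u_{l,k}$ be the endomorphism of $M$ that equals
$u_{l-1}\cdots u_k$ on $B_k$ and vanishes on the other summands. It is non-zero
because it sends $b_k$ to $b_l$, and its square is zero. So $t_{l,k}=1+u_{l,k}$ is a
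non-trivial automorphism.

Let $k<l<m$, $x=u_{m,l}$ and $y=u_{l,k}$. Since $x^2=y^2=yx=0$, the commutator of
$t_{m,l}$ and $t_{l,k}$ is
\[ (1+x)(1+y)(1-x)(1-y)=1+xy=t_{m,k}. \]
By induction on $d$, every $t_{k+2^d,k}$ lies in the $d$-th derived subgroup of
$\Aut_R(M)$.
\end{proof}

\section{Absolutely indecomposable $R$-modules}

A large module need not have a shift system, since it may be indecomposable. We show
that it has enough finite approximations to one.

\subsection{Finite approximations}

We fix the following data for this subsection.

\begin{hypothesis}\label{hyp}
$\theta$ is an infinite cardinal, $R$ is a ring with $|R|\le\theta$, and $M$ is an
$R$-module of cardinality $\kappa$, where $\kappa\to(\omega)^{<\omega}_\theta$.
Also, $X$ is a subset of $M$ with $|X|\le\theta$.
\end{hypothesis}

\begin{defin}\label{approx}
An \emph{approximation} is a triple $p=(D,a,(f_n)_{n<\omega})$, where $D\subseteq M$
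is finite, $a\in D$, and the $f_n:D\to M$ are functions such that:
\begin{enumerate}
\item $f_n$ is the identity on $D$ for all but finitely many $n$.
\item Each $f_n$ is injective, preserves $pp$-types and fixes $D\cap X$ pointwise.
\item If $n<m$ and $x,f_nx,f_{m-1}x\in D$, then $f_mf_nx=f_nf_{m-1}x$.
\item $f_1a=a$ and $f_0a\neq a$.
\end{enumerate}
We call $D$ the \emph{domain} of $p$. An approximation $(D',a',(f'_n)_n)$
\emph{extends} $p$ if $D\subseteq D'$, $a'=a$ and $f'_n\rest D=f_n$ for all $n$.

A set $\PP$ of approximations is \emph{extendible} if for every $p\in\PP$ and
$v\in M$, some $q\in\PP$ extends $p$ and has $v$ in its domain.
\end{defin}

The next lemma reduces our problem to a statement about the ground model.

\begin{lemma}\label{generic}
Suppose there is a non-empty extendible set of approximations. Then in every generic
extension in which $M$ is countable, $M$ has a shift system with $X\subseteq M[0]$.
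\end{lemma}
\begin{proof}
Work in the extension. Using an enumeration of $M$, choose an increasing sequence of
approximations whose domains cover $M$. Let $a$ be their common second coordinate,
and let $j_n$ be the union of their $n$-th functions. By Remark \ref{pp}, each $j_n$
is an injective endomorphism, and it fixes $X$ pointwise. Conditions (3) and (1) of
Definition \ref{approx} give (S1) and (S2).

We know that $j_1a=a$. If $m\ge1$ and $j_ma=a$, then
$j_{m+1}a=j_{m+1}j_1a=j_1j_ma=a$. So $j_ma=a$ for all $m\ge1$.

Let $a_i=j_0^ia$. By (S1), $j_nj_0^i=j_0^ij_{n-i}$ for $i\le n$. For $i<n$ this
gives $j_na_i=a_i$. For $i=n$ it gives $j_nj_0^n=j_0^{n+1}$, and hence
$j_na_i=a_{i+1}$ for every $i\ge n$. This is (S3).

Since $j_0$ is injective and $j_0a\ne a$, we have $a_l\neq a_{l+1}$ for all $l$. If
$i<l$, then $j_l$ fixes $a_i$ and moves $a_l$. So the $a_i$ are distinct.
\end{proof}

Let $\chi$ be a sufficiently large regular cardinal, and let
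\[ \HH=(H(\chi),\in,<^*,R,M,X). \]
Here $<^*$ is a well-order of $H(\chi)$, and the ring $R$, the module $M$ and the set
$X$ are each named by one constant. The language is countable, and $<^*$ provides
definable Skolem functions.

\begin{lemma}\label{indisc}
There is a sequence $(a_i)_{i<\omega}$ of distinct elements of $M$ that is
indiscernible in $\HH$ and has the following property. If a Skolem term takes a value
in $R\cup X$ on some increasing tuple from the sequence, then it takes that value on
all of them.
\end{lemma}
\begin{proof}
Identify $\kappa$ with the underlying set of $M$. Each formula colours the increasing
tuples of the appropriate length by its truth value. Each Skolem term colours them by
its value if this lies in $R\cup X$, and by one extra colour otherwise. We obtain
countably many colourings $c_k:[\kappa]^{n_k}\to\theta$.

Choose pairwise distinct integers $l_k\ge n_k$. For $s\in[\kappa]^{l_k}$, let $c(s)$
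be the value of $c_k$ on the first $n_k$ elements of $s$. Let $c$ be $0$ on all other
finite sets. Take $H$ homogeneous for $c$ and of order type $\omega$. Every member of
$[H]^{n_k}$ is an initial segment of a member of $[H]^{l_k}$, so each $c_k$ is
constant on $[H]^{n_k}$. The increasing enumeration of $H$ is as required.
\end{proof}

\begin{lemma}\label{extendible}
There is a non-empty extendible set of approximations.
\end{lemma}
\begin{proof}
Let $\PP_0$ be the set of all approximations. Let $\PP_{\gamma+1}$ consist of those
$p\in\PP_\gamma$ such that, for every $v\in M$, some $q\in\PP_\gamma$ extends $p$ and
has $v$ in its domain. Take intersections at limit ordinals. The sequence is
eventually constant, and its final value $\PP_\infty$ is extendible. For
$p\in\PP_0\setminus\PP_\infty$, let $\rho(p)$ be the ordinal $\gamma$ with
$p\in\PP_\gamma\setminus\PP_{\gamma+1}$. All of these objects are definable in $\HH$.
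We must show that $\PP_\infty\ne\emptyset$.

Let $(a_i)_{i<\omega}$ be given by Lemma \ref{indisc}, let $\NN\preceq\HH$ be its
Skolem hull, and let $N=M\cap\NN$. With $\sigma_n$ as in Example \ref{em}, the map
$a_i\mapsto a_{\sigma_n(i)}$ extends to an elementary embedding $J_n:\NN\to\NN$. We
have $J_mJ_n=J_nJ_{m-1}$ for $n<m$, and each element of $\NN$ is fixed by all but
finitely many $J_n$. Each $J_n$ maps $N$ into $N$. By Lemma \ref{indisc}, it fixes
$(R\cup X)\cap\NN$ pointwise.

For finite $D\subseteq N$ with $a_0\in D$, let
\[ p_D=(D,a_0,(J_n\rest D)_{n<\omega}). \]
Almost all of the maps $J_n\rest D$ are the identity, so $p_D$ is definable from
finitely many elements of $N$. Hence $p_D\in\NN$.

We check that $p_D$ is an approximation. Only the preservation of $pp$-types needs an
argument. Suppose that a tuple $\bar d$ from $D$ satisfies a $pp$-formula which
$J_n(\bar d)$ does not satisfy. Both tuples belong to $\NN$, so by elementarity there
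is such a formula in $\NN$. Its finitely many coefficients lie in $R\cap\NN$, so they
are fixed by $J_n$. This contradicts the elementarity of $J_n$.

Assume for a contradiction that $\PP_\infty=\emptyset$. Choose $D$ as above with
$\gamma=\rho(p_D)$ as small as possible. Since $p_D\notin\PP_{\gamma+1}$, there is
$v\in M$ such that no extension of $p_D$ in $\PP_\gamma$ has $v$ in its domain. As
$p_D,\gamma\in\NN$ and $\NN\preceq\HH$, we may take $v\in N$. But $p_{D\cup\{v\}}$
extends $p_D$ and has $v$ in its domain. So it is not in $\PP_\gamma$, which means
that $\rho(p_{D\cup\{v\}})<\gamma$. This contradicts the choice of $D$.
\end{proof}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. In every generic extension in which $M$ is countable,
$M=A\oplus\bigoplus_{k<\omega}B_k$ with $X\subseteq A$ and every $B_k\neq0$, and
$\Aut_R(M)$ is not solvable.
\end{theorem}
\begin{proof}
By Lemmas \ref{extendible} and \ref{generic}, in such an extension $M$ has a shift
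system with $X\subseteq M[0]$. Apply Theorem \ref{sum} and Corollary \ref{aut} there.
\end{proof}

\subsection{Optimality of the bound}

We now show that the partition relation in Hypothesis \ref{hyp} is necessary. For
$\theta=\aleph_0$ this already follows from Facts \ref{colours} and \ref{gs}. The
argument for general $\theta$ uses the ideas of \cite{silver}, \cite{sh82} and
\cite{gosh}, and we include it for completeness.

\begin{lemma}\label{rigid}
Let $\theta\le\lambda$ be infinite cardinals with
$\lambda\not\to(\omega)^{<\omega}_\theta$. There is a structure $Y$ of cardinality
$\lambda$, in a language of cardinality $\theta$, whose only elementary embedding
into itself in any generic extension is the identity.
\end{lemma}
\begin{proof}
Let $c:[\lambda]^{<\omega}\to\theta$ have no infinite homogeneous set. The tree of
finite increasing sequences with homogeneous range is then well-founded, so it has a
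rank function. Hence $c$ has no infinite homogeneous set in any generic extension.

For large regular $\chi$, let $Y$ be the Skolem hull of $\{\alpha:\alpha<\lambda\}$
in $(H(\chi),\in,<^*,\lambda,c,(\xi)_{\xi<\theta})$. Suppose that in some generic
extension $f:Y\to Y$ is elementary and is not the identity. Then $f$ moves some
ordinal below $\lambda$. Let $\alpha_0$ be the least one and let
$\alpha_n=f^n(\alpha_0)$. This is an increasing sequence in $\lambda$.

We claim that for all formulas $\phi$, all $i_1<\dots<i_n$ and all tuples
$\bar\beta$ of ordinals below $\alpha_0$,
\[ Y\models\phi(\bar\beta,\alpha_{i_1},\dots,\alpha_{i_n})\leftrightarrow
   \phi(\bar\beta,\alpha_0,\dots,\alpha_{n-1}). \]
This is trivial for $n=0$, so assume it for $n$. For fixed $\phi$ and
$i_1,\dots,i_n$, the assertion that the equivalence holds for all
$\bar\beta<\alpha_0$ is first-order in finitely many $\alpha_i$. Applying $f$ to it,
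we get
\[ Y\models\phi(\bar\beta,\alpha_{i_1+1},\dots,\alpha_{i_n+1})\leftrightarrow
   \phi(\bar\beta,\alpha_1,\dots,\alpha_n) \]
for all $\bar\beta<\alpha_1$. Letting the last entry of $\bar\beta$ be $\alpha_0$
proves the claim for $n+1$ when the first index is $0$. The general case follows by
applying a power of $f$, which fixes the ordinals below $\alpha_0$.

Every $\xi<\theta$ is named in $Y$. So the claim shows that
$\{\alpha_n:n<\omega\}$ is homogeneous for $c$, a contradiction.
\end{proof}

\begin{theorem}\label{sharp}
Let $\theta\le\lambda$ be infinite cardinals. The following are equivalent:
\begin{enumerate}
\item There is an absolutely indecomposable module of cardinality $\lambda$ over some
ring of cardinality at most $\theta$.
\item $\lambda\not\to(\omega)^{<\omega}_\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{$(1)\to(2)$:} If (2) fails, apply Theorem \ref{main} in an extension that
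collapses $\lambda$ to $\omega$.

\underline{$(2)\to(1)$:} Take $Y$ from Lemma \ref{rigid}, and let $M$ be the free
abelian group with basis $Y^{<\omega}$. Define $\pi:M\to M$ by
$\pi(s^\frown y)=s$ and $\pi(\emptyset)=0$. For each formula $\phi$ in $n$ variables,
let $P_\phi$ fix the $n$-tuples that satisfy $\phi$ and kill the other basis
elements. Let $R$ be the ring generated by $\pi$ and the $P_\phi$. Then
$|R|\le\theta$ and $M$ is an $R$-module of cardinality $\lambda$.

Let $g$ be an $R$-endomorphism of $M$ in a generic extension. Passing to a further
extension, we may assume that $Y$ is countable. Write $g(s)=\sum_tg(s,t)\,t$ with
$g(s,t)\in\mathbb Z$. Since $g$ preserves the $pp$-formulas $P_\phi v=v$, if
$g(s,t)\ne0$ then $s$ and $t$ have the same length and the same type in $Y$. Since
$g$ commutes with $\pi$,
\begin{equation}\label{marg}
g(s,t)=\sum_{z\in Y}g(s^\frown y,t^\frown z)\qquad\text{for every }y\in Y.
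\end{equation}
So if $g(s,t)\ne0$, then for every $y$ there is $z$ with
$g(s^\frown y,t^\frown z)\ne0$. Repeating this along an enumeration of $Y$ produces
an elementary embedding of $Y$ into itself that sends $s$ to $t$. Hence $s=t$.

Now \eqref{marg} gives $g(s^\frown y,s^\frown y)=g(s,s)$, so $g$ is multiplication by
the integer $g(\emptyset,\emptyset)$. In particular, $0$ and $1$ are the only
idempotent endomorphisms of $M$.
\end{proof}

\subsection{Abelian groups}

We return to the problem of Eklof and Shelah.

\begin{cor}\label{groups}
Let $\lambda$ be an infinite cardinal. There is an absolutely indecomposable abelian
group of cardinality $\lambda$ if and only if $\lambda<\kappa(\omega)$. In
particular, there are arbitrarily large absolutely indecomposable abelian groups if
and only if there is no $\omega$-Erd\H{o}s cardinal.
\end{cor}
\begin{proof}
The case $\lambda<\kappa(\omega)$ is Fact \ref{gs}. If $\lambda\ge\kappa(\omega)$,
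then $\lambda\to(\omega)^{<\omega}_{\aleph_0}$ by Fact \ref{colours}. So Theorem
\ref{main} applies to every abelian group of cardinality $\lambda$.
\end{proof}

\begin{remark}
By the same argument, if $|R|<\kappa(\omega)$, then every $R$-module of cardinality at
least $\kappa(\omega)$ is an infinite direct sum with a non-solvable automorphism
group in some generic extension. So if $\kappa(\omega)$ exists, the assertions of
\cite{eksh} about arbitrarily large absolutely indecomposable groups, and about groups
whose only automorphisms are absolutely $\pm1$, are both false.
\end{remark}

The summands in Theorem \ref{main} depend on the generic extension. We do not know
whether they can be replaced by modules from the ground model.

\begin{question}
Is every abelian group of cardinality at least $\kappa(\omega)$
$L_{\infty,\omega}$-equivalent to a decomposable group in the ground model?
\end{question}

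\section{Limit models in classes of $R$-modules}

When we are free to choose the module within a class, Fact \ref{morley} replaces the
Erd\H{o}s cardinal and no forcing is needed.

\begin{theorem}\label{limit}
Let $\K$ be an AEC of modules with arbitrarily large models, and let
$\lambda\ge\LS(\K)$.
\begin{enumerate}
\item Some member of $\K_\lambda$ is a direct sum of infinitely many non-zero
submodules.
\item If $\K$ has joint embedding, amalgamation and no maximal models and is
Galois-stable in $\lambda$, then every $(\lambda,\omega)$-limit model is a direct sum
of infinitely many non-zero submodules.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $C\in\K$ with $\|C\|\ge\beth_{(2^\lambda)^+}$. For (2), choose $C$ as in Fact
\ref{univ}.(1). Expand $C$ as in Fact \ref{pres} and add constants for $\lambda$
distinct elements. Call the resulting language $\tau_0$.

We expand $C$ further to languages $\tau_0\subseteq\tau_1\subseteq\cdots$ of
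cardinality $\lambda$. For a finite tuple $s$, write $H_k(s)$ for the module
underlying the $\tau_k$-substructure generated by $s$. For $s$ in $C$ we have
$H_k(s)\in\K_\lambda$ and $H_k(s)\lea C$. For (1), let $\tau_{k+1}=\tau_k$. For (2),
choose for each $s\in C^k$ a model $U_s\lea C$ universal over $H_k(s)$. Then add
$\lambda$ new $k$-ary functions whose values at $s$ enumerate $U_s$.

Apply Fact \ref{morley} to the expansion of $C$ to $\bigcup_k\tau_k$. Let $M$ be the
module underlying the resulting structure, and let $(a_i)_{i<\omega}$ be its
generating sequence. By Example \ref{em} and Theorem \ref{sum}, $M$ is a direct sum of
infinitely many non-zero submodules.

Let $M_k=H_k(a_0,\dots,a_{k-1})$, computed in this structure, so that
$M=\bigcup_kM_k$. The pair $(M_{k+1},M_k)$ is isomorphic to
$(H_{k+1}(s^\frown y),H_k(s))$ for some $s\in C^k$ and $y\in C$. By coherence,
$M_k\lea M_{k+1}$. Hence $M\in\K_\lambda$, which proves (1).

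For (2), coherence also gives $U_s\lea H_{k+1}(s^\frown y)$. So $M_{k+1}$ is universal
over $M_k$, and $M$ is a $(\lambda,\omega)$-limit model. By Fact \ref{univ}.(2), every
$(\lambda,\omega)$-limit model is isomorphic to $M$.
\end{proof}

\begin{remark}
For first-order axiomatizable classes with pure embeddings that are closed under
direct sums, \cite[4.9]{kuma} gives more: it identifies the summands as limit models
of larger cofinality. In Theorem \ref{limit} we do not claim that the summands belong
to $\K$.
\end{remark}

\end{document}
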